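\documentclass[twocolumn,pre,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Series expansions for $\pm J$ Ising spin glasses in a classical or a quantum field in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that series for the susceptibility of the $\pm J$ Ising spin glass can be generated in a time that is subexponential in the order. We treat the high-temperature expansion in a longitudinal field and the $T=0$ expansion in a transverse field, for both of which the linked-cluster method of Singh and Young takes exponential time. On a hypercubic lattice of fixed dimension $d\ge2$, the first $n$ terms are obtained exactly in $\exp[O((n\log n)^{d/(d+1)})]$ bit operations, including the quenched average. No graph lists or lattice constants are needed. For the quantum Sherrington-Kirkpatrick model a different method takes $\exp[O(n^{2/3})]$ operations. For classical models without disorder the corresponding power of $n$ is $(d-1)/d$. We show that its increase to $d/(d+1)$ is a cost of the quenched average: for a general class of random classical models, any smaller power would solve 3-SAT with $M$ clauses in time $\exp[O(M^\theta)]$ with $\theta<1$. The results are asymptotic bounds, and no numerical calculations are reported.
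\end{abstract}

\maketitle

\section{Introduction}

Series expansions give controlled information on short-range spin glasses directly in the thermodynamic limit \cite{FH,SC,Klein,Daboul}. They have been used to search for the de Almeida-Thouless line \cite{SYa}, and to distinguish critical from Griffiths-McCoy singularities in a transverse field \cite{SYb}. In both problems the conclusions are limited by the length of the series.

The method behind the last two studies is due to Singh and Young \cite{SY}. It generates all connected clusters from those with no free ends, and finds their weights by recording the parity of each bond. A cluster with $B$ bonds has $2^B$ parity patterns and $B$ grows linearly with the order, so the cost is at least exponential. To our knowledge all other methods used for these series also have exponential cost, as does the general algorithm of Ref.~\cite{BDL} for quantum perturbation theory.

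Faster methods are known for classical problems without disorder. Zbarsky \cite{Zbarsky} counts self-avoiding walks of length $n$ in time $\exp[O(n^{1-1/d}\log n)]$, and Tu \cite{Tu} has recently obtained $n$ terms for the pure zero-field Ising model in time $\exp[O(n^{1-1/d})]$. These methods evaluate a sum of products of local weights, and any logarithm or ratio is taken at the end. In a spin glass it must be taken \textit{before} the disorder average, and the region that affects order $n$ contains of order $n^d$ random signs.

Here we show how to overcome this difficulty, and what it costs. There are three results.
\begin{enumerate}
\item For fixed $d\ge2$, the classical and quantum series for the spin-glass susceptibility can both be computed exactly through order $n$ in time
\begin{equation}
\exp\!\big[O\big((n\log n)^{d/(d+1)}\big)\big]
\label{main}
\end{equation}
(Secs.~\ref{sec:method}--\ref{sec:classical}).
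\item For the quantum Sherrington-Kirkpatrick (SK) model, time $\exp[O(n^{2/3})]$ suffices (Sec.~\ref{sec:SK}).
\item The classical method applies to a wide class of random models. For that class, replacing $O$ by $o$ in Eq.~\eqref{main} would give a subexponential algorithm for 3-SAT (Sec.~\ref{sec:lower}).
\end{enumerate}
Time always means the number of bit operations, and implied constants may depend on $d$.

\section{Series Expansions without Graphs}
\label{sec:method}

\subsection{The basic idea}

Each nearest-neighbor bond $b=(b_1,b_2)$ has an independent random sign $\epsilon_b=\pm1$. With the transverse field set to one and $x=J$, the quantum Hamiltonian is
\begin{equation}
\mathcal H=\sum_i(1-\sigma_i^z)+x\sum_b\epsilon_b\sigma^x_{b_1}\sigma^x_{b_2}+\sum_i h_i\sigma_i^x .
\end{equation}
If $E$ is its ground state energy, we put $\chi_{ij}=-\partial^2E/\partial h_i\partial h_j$, evaluated at zero fields $h_i$. The classical Hamiltonian is
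\begin{equation}
\mathcal H=-J\sum_b\epsilon_bS_{b_1}S_{b_2}-h\sum_iS_i ,
\end{equation}
and here $x=\tanh(J/T)$ and $\chi_{ij}=\langle S_iS_j\rangle-\langle S_i\rangle\langle S_j\rangle$. In both cases we want
\begin{equation}
\chi_{SG}=\sum_j\av{\chi_{0j}^2}
\end{equation}
through $x^n$. Reference~\cite{SY} counts orders in $x^2$, which changes only the constants in our bounds.

Give each bond its own variable $x_b$. The coefficient of a monomial in $\chi_{0j}$ is unchanged if we delete the bonds that do not occur in it. The energy $E$, or $\log Z$, is then a sum over connected components. Hence the coefficient vanishes unless the bonds of the monomial form a connected cluster containing $0$ and $j$. Through order $n$ we may therefore replace the lattice by the box $\{-n,\dots,n\}^d$. Its numbers of sites and bonds, $N$ and $B$, are polynomial in $n$, so it is enough to find $\av{\chi_{0j}^2}$ for one $j$ at a time.

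We will cut this box into cubes small enough to be solved for every choice of their signs. The cuts are placed so that only a low order is needed in the bonds between cubes.

\subsection{Cutting the lattice}

Choose an integer $L\ge2$ and put $k=\lfloor n/L\rfloor$. The bond from $\mathbf r$ to $\mathbf r+\mathbf e_\mu$ is said to have \textit{class} $r_\mu \bmod L$. Removing all bonds of one class $c$ splits the box into pieces $Q$ with at most $L$ sites on a side. We call the pieces \textit{cubes} and the removed bonds \textit{cut bonds}. Shifted cuts of this kind go back to Refs.~\cite{HM,Baker}. They were applied to lattice enumeration by Zbarsky, and the same classes appear in Sec.~3.2 of Ref.~\cite{Tu}.

Give all bonds of class $c$ the variable $x_c$. A monomial in $x_0,\dots,x_{L-1}$ of degree at most $n$ has at least one exponent that is at most $k$. The series can therefore be found as follows.
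\begin{enumerate}
\item For each $c$, write $y=x_c$ and compute all terms of total degree at most $n$ whose degree in $y$ is at most $k$.
\item Read the coefficient of each monomial from the first $c$ for which it was computed.
\item Set all the variables equal to $x$.
\end{enumerate}
Each series, truncated at total degree $n$, has at most $(n+1)^L$ coefficients. From now on $c$ is fixed.

\subsection{Averaging one cube at a time}

We attach to each site the $d$ signs of the bonds leaving it in the positive directions. A cube then owns at most $dL^d$ signs, and different cubes own independent ones. If each $F_Q$ depends only on the signs of $Q$, then
\begin{equation}
\Big[\prod_QF_Q\Big]_{\rm av}=\prod_Q\av{F_Q},
\label{factor}
\end{equation}
and each factor on the right is an average of at most $2^{dL^d}$ terms.

The quantity $\chi_{0j}^2$ is not a product over cubes. We will show, however, that through order $y^k$ it can be obtained linearly from $n^{O(k+1)}$ such products. The resulting cost is
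\begin{equation}
\exp\!\big[O\big(L^d+(k+L)\log n\big)\big].
\label{cost}
\end{equation}
Now take
\begin{equation}
L=\big\lceil(n\log n)^{1/(d+1)}\big\rceil .
\label{L}
\end{equation}
Then $k\log n\le L^d$, and $L\log n=O(L^d)$ because $d\ge2$. Thus Eq.~\eqref{cost} gives Eq.~\eqref{main}. In the next two sections we count arithmetic operations. Appendix~\ref{app:bits} shows that the numbers involved have only polynomially many bits.

\section{Calculations for quantum Ising spin glasses}
\label{sec:quantum}

\subsection{Some preliminaries}

Let $H_Q$ contain the transverse fields and internal bonds of the cube $Q$, and let $E_Q$ be its ground state energy. For given signs, the series for $E_Q$ follows from ordinary perturbation theory in a space of dimension at most $2^{L^d}$. Define
\begin{equation}
K_Q=H_Q-E_Q,\qquad K=\sum_QK_Q .
\end{equation}
For small couplings $K$ has a nondegenerate ground state of energy zero. Its projector is denoted by $P$.

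We treat the cut bonds and two probe fields as a perturbation of $K$,
\begin{equation}
V=\eta\,\sigma_0^x+\eta'\sigma_j^x+y\sum_{b\ {\rm cut}}\epsilon_b\sigma^x_{b_1}\sigma^x_{b_2}.
\end{equation}
Then $-\chi_{0j}$ is the coefficient of $\eta\eta'$ in the ground state energy of $K+V$. This holds also for $j=0$.

By Kato's formula \cite{Kato}, the term of order $m$ in $V$ in this energy is
\begin{equation}
\frac{(-1)^m}{m}\sum_{\mathbf a}\Tr\big(VS_{a_1}VS_{a_2}\cdots VS_{a_m}\big).
\label{kato}
\end{equation}
The sum is over integers $a_s\ge0$ with $\sum_sa_s=m-1$. Here $S_0=-P$, while for $a\ge1$ the operator $S_a$ is zero on the ground state and equals $K^{-a}$ on its orthogonal complement.

\subsection{Factorizing the energy denominators}

The $S_a$ involve the total excitation energy of all the cubes, which prevents the use of Eq.~\eqref{factor}. We first replace them by polynomials in $K$.

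At zero coupling the eigenvalues of $K$ are $0,2,\dots,2N$. Let $\phi_0(u)$ equal $-1$ near $u=0$ and vanish near the other eigenvalues. For $a\ge1$, let $\phi_a(u)$ vanish near $0$ and equal $u^{-a}$ near the others. Then $S_a=\phi_a(K)$ for small couplings. Let
\begin{equation}
f_a(u)=\sum_{l<D}f_{al}\,u^l,\qquad D=(n+1)(N+1),
\end{equation}
be the polynomial that agrees with $\phi_a$ and its first $n$ derivatives at $0,2,\dots,2N$. Its coefficients are rational.

If the couplings are real and at most $\delta$ in size, each eigenvalue of the Hermitian matrix $K$ lies within $O(\delta)$ of one of these points. Hence
\begin{equation}
\|S_a-f_a(K)\|=O(\delta^{n+1})
\end{equation}
as $\delta\to0$ at fixed $n$. Both matrices are analytic in the couplings, so their series agree through order $n$. We may therefore use $f_a(K)$ in Eq.~\eqref{kato}.

Next, $K^l/l!$ is the coefficient of $z^l$ in
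\begin{equation}
e^{zK}=\bigotimes_Qe^{zK_Q}.
\end{equation}
Introduce one formal variable $z_s$ for each $S_{a_s}$, and define a linear map on series in these variables by
\begin{equation}
\mathcal L_{\mathbf a}\big(z_1^{l_1}\cdots z_m^{l_m}\big)=\prod_{s=1}^ml_s!\,f_{a_sl_s},
\end{equation}
where $f_{al}=0$ for $l\ge D$. This map does not depend on the signs.

Each operator $A$ appearing in $V$ is a tensor product of operators $A^Q$ on the cubes. We include the sign of a cut bond in the factor for the cube that owns it. For a sequence $\mathbf A=(A_1,\dots,A_m)$ of these operators we then have, through order $n$,
\begin{equation}
\Tr\big(A_1S_{a_1}\cdots A_mS_{a_m}\big)=\mathcal L_{\mathbf a}\prod_QT_Q(\mathbf A;\mathbf z),
\label{trace}
\end{equation}
where
\begin{equation}
T_Q(\mathbf A;\mathbf z)=\Tr_Q\big(A_1^Qe^{z_1K_Q}\cdots A_m^Qe^{z_mK_Q}\big).
\end{equation}
The series $T_Q$ depends only on the signs of $Q$.

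\subsection{Series for the spin glass susceptibility}

The coefficient of $y^l$ in $\chi_{0j}$ comes from $m=l+2$, and from sequences consisting of the two probe operators and $l$ cut bonds. We square, and average using Eqs.~\eqref{trace} and \eqref{factor}. The coefficient of $y^l$ in $\av{\chi_{0j}^2}$ is then
\begin{multline}
\sum_{\substack{m+m'=l+4\\ m,m'\ge2}}\frac{(-1)^{l}}{mm'}
\sum_{\mathbf a,\mathbf a'}\sum_{\mathbf A,\mathbf A'}
\mathcal L_{\mathbf a}\mathcal L_{\mathbf a'}\\
\times\prod_Q\av{T_Q(\mathbf A;\mathbf z)\,T_Q(\mathbf A';\mathbf z')},
\label{qfinal}
\end{multline}
where $\mathcal L_{\mathbf a'}$ acts on the variables $\mathbf z'$.

We need only $l\le k$. For each $m$ and $m'$ there are at most $4^{k+4}$ choices of $(\mathbf a,\mathbf a')$ and $(B+2)^{k+4}$ choices of $(\mathbf A,\mathbf A')$. Every series can be truncated below degree $D$ in each of the at most $k+4$ formal variables, so it has at most $D^{k+4}(n+1)^L$ coefficients.

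For each cube and each choice of its signs, $T_Q$ requires polynomially many products of matrices of dimension at most $2^{L^d}$, with such series as entries. There are at most $N$ cubes. Since $N$, $B$ and $D$ are polynomial in $n$, the total cost is bounded by Eq.~\eqref{cost}. This proves Eq.~\eqref{main} for the quantum model.

\subsection{The SK model}
\label{sec:SK}

As in Ref.~\cite{SY}, we define the SK series by giving the bonds variance $g/(2d)$ and letting $d\to\infty$. The coefficient of $g^n$ is then a sum over trees with $n$ bonds, each used exactly twice. There are exponentially many such trees, and we will avoid listing them.

Let $G(\tau)=\sum_ng^nG_n(\tau)$ be the averaged imaginary-time autocorrelation function of $\sigma^x$ at $T=0$. We use the standard self-consistency condition \cite{BM,MH}. It states that, order by order in $g$, $G$ is the autocorrelation function of a single spin with Hamiltonian $1-\sigma^z$, whose paths $\sigma(\tau)$ carry the extra weight
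\begin{equation}
\exp\Big[\frac g2\iint\sigma(\tau)\,G(|\tau-\tau'|)\,\sigma(\tau')\,d\tau\,d\tau'\Big].
\label{weight}
\end{equation}
In terms of trees, each branch attached to a site supplies one factor of $gG$.

The susceptibility follows from $G$. In a tree contributing to $\chi_{0j}^2$, each bond on the path from $0$ to $j$ occurs once in each factor of $\chi_{0j}$. Spin-flip symmetry forces every other bond to occur twice in the same factor, and connectedness then puts each side branch entirely in one factor. Every site of the path thus contributes $\chi^2$, where $\chi=2\int_0^\infty G\,d\tau$, and the sum over each step of the path gives $g$. Hence
\begin{equation}
\chi_{SG}=\frac{\chi^2}{1-g\chi^2}.
\label{SKchi}
\end{equation}

We now show by induction that, for $\tau\ge0$, $G_n$ is a rational linear combination of
\begin{equation}
\tau^\nu e^{-2\kappa\tau},\qquad1\le\kappa\le n+1,\quad0\le\nu\le2n .
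\label{form}
\end{equation}
The proof is also the algorithm. We start from $G_0=e^{-2\tau}$.

Suppose that the orders below $n$ are known and have this form. Working modulo $g^{n+1}$, write
\begin{equation}
gG(\tau)=\sum_{\kappa,\nu}c_{\kappa\nu}(g)\,\frac{\tau^\nu}{\nu!}\,e^{-2\kappa\tau}.
\end{equation}
By Eq.~\eqref{form}, the polynomial $c_{\kappa\nu}$ is divisible by $g^{w(\kappa,\nu)}$, where
\begin{equation}
w(\kappa,\nu)=\max\big(\kappa,\lceil\nu/2\rceil+1\big).
\end{equation}
We call $w$ the \textit{weight} of the mode $(\kappa,\nu)$.

Introduce a boson for each mode. This device is familiar from hierarchical equations of motion \cite{TK,IS}. The point here is that the weights give a small and exact truncation. Put
\begin{align}
H_B&=\sum_{\kappa,\nu}\big(2\kappa\,a^\dagger_{\kappa\nu}-a^\dagger_{\kappa,\nu-1}\big)a_{\kappa\nu},\\
\Phi&=\sum_\kappa a_{\kappa0}+\sum_{\kappa,\nu}c_{\kappa\nu}\,a^\dagger_{\kappa\nu},\\
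H&=1-\sigma^z+H_B-\sigma^x\Phi,
\end{align}
with $a^\dagger_{\kappa,-1}=0$. We represent $a^\dagger$ by multiplication and $a$ by differentiation, so that all coefficients are rational.

Under $e^{-\tau H_B}$, a quantum in mode $(\kappa,\nu)$ passes to $(\kappa,0)$ with amplitude $\tau^\nu e^{-2\kappa\tau}/\nu!$. The vacuum expectation of $\Phi e^{-\tau H_B}\Phi$ is therefore $gG(\tau)$. By Wick's theorem, which does not require $H_B$ to be Hermitian, eliminating the bosons gives Eq.~\eqref{weight}. So, with $|0\rangle$ the state with spin up and no quanta,
\begin{equation}
G(\tau)=\lim_{\beta\to\infty}
\frac{\langle0|e^{-\beta H}\sigma^xe^{-\tau H}\sigma^xe^{-\beta H}|0\rangle}
{\langle0|e^{-(2\beta+\tau)H}|0\rangle}.
\label{Glim}
\end{equation}

Let $\mathcal M$ be the vector space spanned by the vectors $g^\mu|\sigma^z,F\rangle$ with $\mu\le n$, where $F$ is a collection of quanta of total weight at most $\mu$. Removing a quantum or lowering its $\nu$ cannot increase the weight, and creating a quantum of weight $w$ supplies at least $w$ powers of $g$. Thus $\mathcal M$ is invariant under $H$, $\sigma^x$ and multiplication by $g$, and Eq.~\eqref{Glim} can be evaluated within it.

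Assign to each basis vector the \textit{height}
\begin{equation}
2\mu-\sum_{(\kappa,\nu)\in F}(\nu+1).
\end{equation}
Since $\nu+1<2w(\kappa,\nu)$, heights lie between $0$ and $2n$, and every off-diagonal term of $H$ strictly increases the height. So $H$ is triangular. Its diagonal entries are among $0,2,\dots,2n+2$, because $\kappa\le w(\kappa,\nu)$. Zero occurs only for the $n+1$ vectors $g^\mu|0\rangle$.

Let $\Pi$ project onto the generalized null space of $H$ along its other generalized eigenspaces. It commutes with $g$, and $\langle0|\Pi|0\rangle=1+O(g)$. The vectors $g^\mu\Pi|0\rangle$ are therefore independent and span its range. On that range $H$ acts as multiplication by a polynomial $\mathcal E(g)$ with $\mathcal E(0)=0$. The other eigenspaces decay exponentially in Eq.~\eqref{Glim}, which becomes
\begin{equation}
G(\tau)=\frac{\langle0|\Pi\,\sigma^xe^{-\tau(H-\mathcal E)}\sigma^x\,\Pi|0\rangle}{\langle0|\Pi|0\rangle}.
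\label{Gfinal}
\end{equation}

The product of $\sigma^z$ and the parity of the number of quanta commutes with $H$. The vector $\sigma^x\Pi|0\rangle$ is odd under this symmetry, and on odd vectors the diagonal entries of $H$ are at least $2$. Multiplication by $\mathcal E$ also increases the height, so the expansion of the exponential in the off-diagonal part of $H-\mathcal E$ stops after $2n$ insertions. Each term is a convolution of at most $2n+1$ functions $e^{-2\kappa\tau}$ with $1\le\kappa\le n+1$. This gives Eq.~\eqref{form} at order $n$ and completes the induction.

It remains to bound the size of $\mathcal M$. There are $w(2w-1)$ modes of weight at most $w$, and so $4w-3$ of weight exactly $w$. For any $\xi>0$, the number of collections $F$ of weight at most $n$ is at most
\begin{equation}
e^{\xi n}\prod_{w\ge1}\big(1-e^{-\xi w}\big)^{-4w}\le\exp\Big[\xi n+\frac{4\zeta(3)}{\xi^2}\Big].
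\end{equation}
To obtain the inequality, expand the logarithm of the product and use $\sum_wwe^{-uw}\le u^{-2}$. The choice $\xi=n^{-1/3}$ gives $\dim\mathcal M=\exp[O(n^{2/3})]$.

Both $H$ and $H-\mathcal E$ are annihilated by the polynomial $\prod_{\kappa=0}^{n+1}(u-2\kappa)^{2n+1}$. By interpolation, $\Pi$ and the exponential in Eq.~\eqref{Gfinal} are polynomials of degree $O(n^2)$ in these matrices. Each step of the induction therefore takes time polynomial in $n$ and $\dim\mathcal M$. Together with Eq.~\eqref{SKchi}, this proves the second result. The first step is worked out in Appendix~\ref{app:example}.

\section{Calculations for Ising spin glasses in a classical field}
\label{sec:classical}

\subsection{Line models}

Put $t=\tanh(h/T)$. The usual high-temperature expansion gives $\langle\prod_iS_i^{\alpha_i}\rangle=Z_\alpha/Z$, where
\begin{equation}
Z_\alpha=\sum_\Gamma\prod_{b\in\Gamma}x_b\epsilon_b\prod_it^{(\deg_\Gamma i+\alpha_i)\bmod2}.
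\label{Zalpha}
\end{equation}
The sum is over all sets of bonds $\Gamma$, and $Z$ is the case in which all $\alpha_i$ vanish. Thus $\chi_{0j}^2$ is a sum of three terms, each a constant times a product of at most four ratios $Z_\alpha/Z$. Its coefficients through $x^n$ are polynomials in $t$ of degree at most $2n+4$. We can find them by interpolation from $t=0,1,\dots,2n+4$.

It is no harder to treat a more general problem. In a \textit{line model}, each bond of a box carries a label in $\{0,\dots,q-1\}$, and is called occupied if the label is not zero. Each site has an integer weight $W_i$, which depends on the labels of its bonds and on its own $d$ random signs. We require $W_i=1$ when none of its bonds is occupied. The partition function is
\begin{equation}
Z=\sum_{\rm labels}\ \prod_{b\ {\rm occupied}}x_b\ \prod_iW_i .
\end{equation}
The weights may vary from site to site. We assume that $q$, the number of sites and the bit lengths of the weights are at most $n^C$ for a fixed $C$, on which implied constants may depend.

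We compute $\av{\log Z}$ and averages of products of $p\le4$ ratios $Z^{(s)}/Z$. The numerators $Z^{(s)}$ have the same form as $Z$, but need not obey the condition $W_i=1$. Equation~\eqref{Zalpha} is of this type with $q=2$.

\subsection{Expansion in the cut bonds}

Let $\gamma$ be a labeling of the cut bonds, with $|\gamma|$ of them occupied, and let $\emptyset$ be the labeling with none occupied. Summing over the labels inside each cube gives
\begin{equation}
Z=\sum_\gamma y^{|\gamma|}\prod_QZ_Q(\gamma),
\end{equation}
and similarly for $Z^{(s)}$. The series $Z_Q(\emptyset)$ has constant term one, so we may define
\begin{equation}
\rho_Q(\gamma)=\frac{Z_Q(\gamma)}{Z_Q(\emptyset)},\qquad
\rho_Q^{(s)}(\gamma)=\frac{Z^{(s)}_Q(\gamma)}{Z_Q(\emptyset)} .
\end{equation}
These depend only on the signs of $Q$. They contain the division by the internal partition function of the cube to all orders. What remains of the denominator is
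\begin{equation}
\frac{Z}{\prod_QZ_Q(\emptyset)}=1+Y,\qquad
Y=\sum_{\gamma\ne\emptyset}y^{|\gamma|}\prod_Q\rho_Q(\gamma).
\end{equation}
Since $Y$ is divisible by $y$, only its first $k$ powers are needed.

Expanding $(1+Y)^{-p}$ and using Eq.~\eqref{factor}, we find, through order $y^k$,
\begin{multline}
\Big[\prod_{s=1}^p\frac{Z^{(s)}}Z\Big]_{\rm av}
=\sum_{r=0}^k\binom{-p}{r}\sum_{\gamma_1,\dots,\gamma_{p+r}}y^{\sum_s|\gamma_s|}\\
\times\prod_Q\Big[\prod_{s\le p}\rho_Q^{(s)}(\gamma_s)\prod_{s>p}\rho_Q(\gamma_s)\Big]_{\rm av},
\label{cfinal}
\end{multline}
where $\gamma_s\ne\emptyset$ for $s>p$. In the same way,
\begin{equation}
\av{\log Z}=\sum_Q\av{\log Z_Q(\emptyset)}+\sum_{r=1}^k\frac{(-1)^{r-1}}r\av{Y^r},
\label{logfinal}
\end{equation}
and each term of $\av{Y^r}$ is a product of averages over single cubes.

For given $r$, a term of order $y^l$ is specified by $l$ triples, each giving an index $s$, a cut bond and a label. There are at most $[(p+k)Bq]^l$ such terms. So Eqs.~\eqref{cfinal} and \eqref{logfinal} contain $n^{O(k+1)}$ terms in all.

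For given signs we compute $Z_Q(\gamma)$ and $Z_Q^{(s)}(\gamma)$ by adding the sites of $Q$ in lexicographic order. At most $dL^{d-1}$ internal bonds join the sites already added to the others, so the transfer matrix has at most $q^{dL^{d-1}}$ states. The total cost is therefore
\begin{equation}
2^{dL^d}\exp\!\big[O\big((L^{d-1}+k+L)\log n\big)\big].
\label{ccost}
\end{equation}
With $L$ given by Eq.~\eqref{L} we have $\log n=O(L)$, so this is bounded by Eq.~\eqref{cost}. This proves Eq.~\eqref{main} for all line models, and in particular for the classical spin glass.

If the weights do not depend on the signs, the first factor in Eq.~\eqref{ccost} is absent. The choice $L=\lceil n^{1/d}\rceil$ then gives $\exp[O(n^{1-1/d}\log n)]$, which has the form of Zbarsky's bound.

\subsection{The cost of the quenched average}
\label{sec:lower}

The disorder has thus raised the power of $n$ from $(d-1)/d$ to $d/(d+1)$, its value for a pure model in one more dimension. We now show that the increase is not an artifact of our method, by encoding 3-SAT in the series for $\av{\log Z}$.

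Take a formula with at most $M$ variables and $M$ clauses, each clause containing at most three variables, with $M$ large. Put $\lambda=\lceil\log_2M\rceil$. Let $s$ be the least multiple of $\lambda$ with $s^d\ge M$, so that $s=O(M^{1/d})$. In a box of side $s$, place each variable on its own site and identify it with the first sign of that site.

Divide the box into $\lambda^d$ cells of side $s/\lambda$. Say that two clauses have the same type if their variables occupy the same set of cells. Split the clauses of each type into as few \textit{batches} of at most $\lambda$ clauses as possible. The number of batches is
\begin{equation}
R\le M/\lambda+O(\lambda^{3d})=O(M/\log M).
\end{equation}

For each batch $\beta$ we construct a connected set of bonds $\Gamma_\beta$. Join a fixed corner of the box, the \textit{root}, to one corner of each of the cells used by $\beta$. This takes at most $3ds$ bonds. Then join each of the at most $3\lambda$ variables of $\beta$ to the chosen corner of its cell, which takes at most another $3ds$. Finally add bonds, keeping the set connected, until it has exactly $\ell=6ds$. There is room for this because $d\ge2$ and $s$ is large.

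The nonzero labels are the pairs $(\beta,a)$, where $a$ assigns values to the variables of $\beta$ and satisfies all its clauses. Hence $q\le1+2^{3\lambda}R=O(M^4)$. A site with no occupied bonds has weight one. Any other site has weight one if there is a label $(\beta,a)$ such that
\begin{enumerate}
\item its occupied bonds are exactly the bonds of $\Gamma_\beta$ at that site, and they all have label $(\beta,a)$; and
\item if it holds a variable of $\beta$, then $a$ agrees with its first sign.
\end{enumerate}
Otherwise its weight is zero.

Consider a configuration of nonzero weight in which some bond has label $(\beta,a)$. By the first rule and connectedness, the bonds with this label are exactly those of $\Gamma_\beta$. By the second rule, $a$ is the assignment given by the signs. No other nonzero label can occur, since its bonds would also have to reach the root. Therefore
\begin{equation}
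Z=1+x^\ell X,
\end{equation}
where $X$ is the number of batches satisfied by the signs.

The coefficient of $x^{r\ell}$ in $\av{\log Z}$ is $(-1)^{r-1}\av{X^r}/r$. The coefficients for $r=1,\dots,R$ determine
\begin{equation}
\frac{\av{X(X-1)\cdots(X-R+1)}}{R!}={\rm Prob}(X=R),
\end{equation}
which is the fraction of assignments satisfying the formula. The orders needed obey
\begin{equation}
M^{1/d}\le n\le R\ell=O\big(M^{1+1/d}/\log M\big).
\end{equation}
The lower limit shows that the model is admissible with $C=4d+1$. The upper limit gives $(n\log n)^{d/(d+1)}=O(M)$.

Two consequences follow for algorithms that compute the coefficient of $x^n$ in $\av{\log Z}$ for all such line models.
\begin{enumerate}
\item Time $\exp[o((n\log n)^{d/(d+1)})]$ would count the solutions of 3-SAT in time $2^{o(M)}$.
\item Time $\exp[O(n^{\omega})]$ with $\omega<d/(d+1)$ would count them in time $\exp[O(M^\theta)]$, where $\theta=\omega(d+1)/d<1$.
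\end{enumerate}
Both implications are unconditional. The first conclusion contradicts the exponential time hypothesis \cite{IPZ}, so under that hypothesis Eq.~\eqref{main} is optimal for this class, including the logarithm.

Tu \cite{Tu} describes a recent preprint by Bhattacharjee whose counting algorithms, if correct, would refute the hypothesis. We have not examined it. The savings described are only logarithmic factors in the exponent, far short of the second conclusion above.

\section{Conclusions}

We have shown that the two spin-glass series studied by Singh and Young can be generated in subexponential time in every fixed dimension $d\ge2$, and that the same is true of the quantum SK series. Their calculations were limited by graph counting in the quantum case and by cluster weights in the classical case. Equations~\eqref{qfinal} and \eqref{cfinal} replace both steps by averages over small cubes. Since each $\av{\chi_{0j}^2}$ is found separately, we also obtain $\sum_j|\mathbf r_j|^2\av{\chi_{0j}^2}$ within the same bound. This gives the correlation length, which the lattice constants of Ref.~\cite{SY} do not provide.

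The results have three limitations. They are asymptotic: we have not implemented the algorithms, and we do not claim that they are faster at the orders reached so far. The bound \eqref{main} holds at fixed $d$, and does not give the coefficients as polynomials in $d$ in subexponential time. Finally, the lower bound uses site-dependent weights and a growing number of labels. It constrains methods as general as that of Sec.~\ref{sec:classical}, and leaves open whether special properties of the uniform Ising spin glass allow a smaller exponent.

\appendix

\section{An example of the SK recursion}
\label{app:example}

At order $g$ there is one mode, $(\kappa,\nu)=(1,0)$, with $c_{10}=g$. We label states by the spin and the number of quanta, and drop terms of order $g^2$. The equation $H\psi=\mathcal E\psi$ is solved by
\begin{equation}
\psi=|{\uparrow},0\rangle+\tfrac g4|{\downarrow},1\rangle,\qquad\mathcal E=-\tfrac g4 .
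\end{equation}
The corresponding left eigenvector takes the value $1$ on $|{\uparrow},0\rangle$ and $g/4$ on $g|{\downarrow},1\rangle$, and hence $1+g/16$ on $\psi$.

On the odd states write $H-\mathcal E=2+U$. Then $U\sigma^x\psi=-g|{\uparrow},1\rangle$, $U^2\sigma^x\psi=g|{\downarrow},0\rangle$ and $U^3\sigma^x\psi=0$. Equation~\eqref{Gfinal} gives
\begin{equation}
G(\tau)=e^{-2\tau}\Big[1+g\Big(\frac\tau4+\frac{\tau^2}2\Big)\Big].
\end{equation}
Hence $\chi=1+3g/8$ and $\chi_{SG}=1+7g/4$.

As a check, the only tree at this order is a single bond. Diagonalizing two spins gives the local susceptibility $(2+J^2)/\sqrt{4+J^2}=1+3J^2/8+\cdots$, in agreement.

\section{Size of the numbers}
\label{app:bits}

\textit{Quantum model.} Write $H_Q=H_0+H_1$, where $H_1$ contains the bonds. Starting from the unperturbed ground state $\psi_0$, the terms of degree $p$ in the energy and wave function are
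\begin{align}
e_p&=\langle\psi_0|H_1|\psi_{p-1}\rangle,\\
\psi_p&=-H_0^{-1}\Big(H_1\psi_{p-1}-\sum_{s=1}^{p-1}e_s\psi_{p-s}\Big),
\end{align}
where $H_0^{-1}$ is taken to be zero on $\psi_0$. Every nonzero eigenvalue of $H_0$ divides $(2N)!$. By induction, the denominators in $e_p$ and $\psi_p$ divide $[(2N)!]^p$.

Let $u_p$ be the sum of the absolute values of all coefficients in $\psi_p$. The recursion gives $u_p\le B\sum_{s<p}u_su_{p-1-s}$. Comparison with the Catalan numbers gives $u_p\le(4B)^p$.

The $f_{al}$ solve linear systems of size $D$ with entries of polynomial bit length. By Cramer's rule they have a common denominator and numerators of polynomial bit length.

Every coefficient formed in evaluating Eq.~\eqref{qfinal} is a sum of at most $\exp[{\rm poly}(n)]$ products. Each product has polynomially many factors, which are the numbers just discussed, factorials up to $D!$, their inverses, and powers of $1/2$. Thus there is a common denominator of polynomial bit length, and the numerators have polynomial bit length too.

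\textit{Classical model.} Through order $n$ we have
\begin{equation}
Z_Q(\emptyset)^{-1}=\sum_{r\le n}\big[1-Z_Q(\emptyset)\big]^r .
\end{equation}
So the coefficients of the series $\rho_Q$ and $\rho_Q^{(s)}$ are integers of size at most $\exp[{\rm poly}(n)]$. The only denominators in Eqs.~\eqref{cfinal} and \eqref{logfinal} are powers of two and the integers $r\le n$. The final interpolation in $t$ also preserves polynomial bit length.

\textit{SK model.} The function $G_n$ is a sum over exponentially many rooted trees with $n$ bonds, each divided by a symmetry factor that divides $n!$. Each term comes from perturbation theory of order $2n$ on $n+1$ spins. Its energy denominators are integers of size at most $2n+2$, and $O(n)$ of them occur in each product.

The estimates above therefore show that the coefficients in Eq.~\eqref{form} have a common denominator and numerators of polynomial bit length. We reduce them to lowest terms after each step, so bit lengths do not compound during the induction. Within a step we only apply matrix polynomials of degree $O(n^2)$ and divide series truncated at order $n$. Both operations preserve polynomial bit length.

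\end{document}
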